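\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=3.4cm]{geometry}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Divergent Jensen sums]{A short proof of the divergence of Jensen sums
for Schr\"odinger operators on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B28, 34L15}
\keywords{Non-self-adjoint Schr\"odinger operators, Jost function, Jensen sum,
dissipative barrier, Baire category}

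\begin{document}

\begin{abstract}
We give a short proof of the theorem of Golinskii and Stepanenko that a
Schr\"odinger operator on the half-line with a complex integrable potential may
have an infinite Jensen sum. The proof shows that this is the generic behaviour
in $L^1(\br_+)$. We also determine the monotone weights for which a weighted
integrability condition forces the sum to be finite.
\end{abstract}

\maketitle

\section*{Introduction}

The critical Lieb--Thirring inequality in dimension one bounds the sum of the
square roots of the moduli of the negative eigenvalues of a self-adjoint
Schr\"odinger operator by the $L^1$ norm of its potential. This paper is about
the failure of that bound for complex potentials. We work with
\[
H_q:=-\frac{d^2}{dx^2}+q \qquad\text{on}\qquad L^2(\br_+),
\]
where $q\in L^1(\br_+)$ is complex-valued and the Dirichlet condition is imposed
at the origin. Following Golinskii and Stepanenko \cite{GS}, define the
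\emph{Jensen sum} and the \emph{Lieb--Thirring sums} by
\[
J(H_q):=\sum_{\lambda\in\sigma_d(H_q)}\im\sqrt\lambda,\qquad
S_\ep(H_q):=\sum_{\lambda\in\sigma_d(H_q)}
\frac{\dist(\lambda,\br_+)}{|\lambda|^{(1-\ep)/2}},\quad \ep\ge0.
\]
The root is taken in the upper half-plane $\bc_+$, and the discrete eigenvalues
are counted with algebraic multiplicity. The sums $J$ and $S_0$ agree up to a
factor of two \cite{DHK}.

Safronov \cite{Saf} proved that $J(H_q)$ is finite if $(1+x^p)q\in L^1(\br_+)$
for some $p\in(0,1)$, and more slowly growing weights were admitted in \cite{GS}.
In the other direction, B\"ogli and \v Stampach \cite{BS} used imaginary
rectangular barriers to show that, on the whole line, $S_0$ is not bounded by a
multiple of $\|q\|_1$. The main theorem of \cite[Theorem 0.4]{GS} goes further:
\emph{there is a potential $q\in L^1(\br_+)$ with $J(H_q)=\infty$.}

The proof in \cite{GS} begins with an analysis of the barrier
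$i\g\chi_{[0,R]}$ by the contraction principle, with explicit constants. The
barriers are then extended evenly to the whole line and placed far apart on the
half-line, by a method of B\"ogli \cite{Bog}. Two approximation lemmas allow
every eigenvalue to be followed, with its multiplicity, through the infinitely
many steps of the construction. B\"ogli and Petpradittha \cite{BP} have since
obtained divergent sums in $L^p(\br^d)$, again from widely separated barriers.

\subsection*{Summary of main results}

\subsubsection*{Generic divergence}
Our aim is a short proof of the following statement, which contains the theorem
just quoted.

\begin{theorem}[= Theorem \ref{th:main}]\label{th:main-intro}
There is a dense $G_\delta$ set of potentials $q\in L^1(\br_+)$ for which
$J(H_q)=\infty$. The sum diverges even if each eigenvalue is counted only once.
\end{theorem}

The idea is to lay a long, low barrier \emph{on top of} a given compactly
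supported potential $q$, rather than far away from it. Under the barrier the
spectral parameter is merely shifted, and $q$ enters the eigenvalue equation
through one factor, which is close to $\pm1$ at low energy. One application of
Rouch\'e's theorem then produces eigenvalues $z_j^2$ with
$\im z_j\sim\g R/(2\pi j)$. Thus a perturbation of norm $\g R$ creates a Jensen
sum of order at least $\g R\log R$, and Baire's theorem does the rest. We need
no operators on the whole line, no shift or truncation lemmas, no explicit
threshold for $R$ and no multiplicities.

Several ingredients come from earlier work. The use of barriers is due to
\cite{BS,GS}. Barriers over a background potential were studied by Stepanenko
\cite{Ste}, and Lemma \ref{lem:char} below is a special case of the
characteristic equation in \cite[Section 2]{Ste}. Splitting such an equation
into a family indexed by the branches of the logarithm is the starting point of
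\cite[Section 2]{GS}; see also \cite{BP,Cue}. Category arguments in spectral
theory are familiar from Simon's work \cite{Sim}.

\subsubsection*{Weighted classes}
For a non-decreasing function $a\ge1$ on $\br_+$, let $Q_a$ be the Banach space
of potentials with $\|q\|_a:=\int_0^\infty a(x)|q(x)|\,dx<\infty$. The same
proof, together with an upper bound, locates the borderline.

\begin{theorem}[= Theorem \ref{th:weights}]
If $\liminf_{x\to\infty}a(x)/\log x>0$, then $J(H_q)<\infty$ for all $q\in Q_a$.
Otherwise $J(H_q)=\infty$ on a dense $G_\delta$ subset of $Q_a$.
\end{theorem}

The sufficient condition of \cite[Theorem 0.2]{GS} requires
$\int_1^\infty dx/(xa(x))<\infty$, which excludes the borderline weight
$\log(e+x)$. Our upper bound also recovers the inequality
$S_\ep(H_q)\le K(\ep)\|q\|_1^{1+\ep}$, $\ep>0$, of \cite[Theorem 0.1]{GS},
without the theorem of Borichev, Golinskii and Kupin \cite{BGK} used there.

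\subsubsection*{Outline of the paper}
Section 1 recalls the Jost function and proves a semicontinuity lemma. Section 2
contains the barrier estimate, and Section 3 completes the proof of Theorem
\ref{th:main-intro}. Section 4, on upper bounds and weights, is a complement and
is not used in that proof.

\section{Jost functions and semicontinuity of Jensen sums}

We use the following classical facts \cite[Appendix II]{Nai}. For
$q\in L^1(\br_+)$ and $z\in\bc_+$, the equation $-y''+qy=z^2y$ has a unique
solution $e_q(x,z)$ asymptotic to $e^{izx}$ as $x\to\infty$. The \emph{Jost
function} $e_q(z):=e_q(0,z)$ is analytic in $\bc_+$, and $z^2\in\sigma_d(H_q)$
if and only if $e_q(z)=0$. Iteration of the Volterra equation for $e_q(x,z)$
gives
\begin{equation}\label{eq:series}
e_q(z)=1+\sum_{n\ge1}\ \int_{0=x_0<x_1<\dots<x_n}\
\prod_{k=1}^n K(x_k-x_{k-1},z)\,q(x_k)\ dx_1\cdots dx_n,
\end{equation}
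where $K(u,z):=(e^{2iuz}-1)/(2iz)$ satisfies $|K(u,z)|\le\min(u,1/|z|)$.
Comparing two such series term by term, we get
\begin{equation}\label{eq:cont}
|e_{q+p}(z)-e_q(z)|\le e^{(\|q\|_1+\|p\|_1)/|z|}-e^{\|q\|_1/|z|},
\qquad p,q\in L^1(\br_+).
\end{equation}
Since $e_0\equiv1$, every Jost function tends to $1$ at infinity, and so none
vanishes identically.

Let $Z(q)$ be the \emph{set} of zeros of $e_q$ in $\bc_+$, and put
\[
J_*(q):=\sum_{z\in Z(q)}\im z\ \le\ J(H_q).
\]

\begin{lemma}\label{lem:open}
For each $n\in\bn$, the set $U_n:=\{q:J_*(q)>n\}$ is open in $L^1(\br_+)$.
\end{lemma}

\begin{proof}
Let $q\in U_n$ and $q_m\to q$. Choose finitely many points of $Z(q)$ whose
imaginary parts add up to more than $n$. By \eqref{eq:cont}, $e_{q_m}\to e_q$
locally uniformly in $\bc_+$. By Hurwitz's theorem, each chosen point is a limit
of zeros of $e_{q_m}$. Hence $q_m\in U_n$ for large $m$.
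\end{proof}

\section{Dissipative barriers over a compactly supported potential}

In this section $q\in L^1(\br_+)$ is fixed and vanishes outside $[0,b]$.

\subsection{The eigenvalue equation}

The solution $e_q(x,w)$ equals $e^{iwx}$ for $x\ge b$, so it extends to an
entire function of $w$. Consider the meromorphic function
\[
s(w):=\frac{e_q(w)}{e_q(-w)}.
\]
If $e_q$ vanishes to order $m\ge0$ at the origin, then $s(0)=(-1)^m$. We may
therefore fix $\delta>0$ such that $s=e^{\ell}$ in the disk $|w|<\delta$, with
$\ell$ analytic and bounded, and such that $e_q(-w)\ne0$ for $0<|w|<\delta$.

\begin{lemma}\label{lem:char}
Let $R>b$, $\g>0$, $0<|w|<\delta$ and $z\in\bc_+$. If
\begin{equation}\label{eq:char}
z^2=w^2+i\g\qquad\text{and}\qquad e^{2iRw}=s(w)\,\frac{(z+w)^2}{i\g},
\end{equation}
then $z\in Z(q+i\g\chi_{[0,R]})$.
\end{lemma}

\begin{proof}
On $[0,R]$, the function $y(x):=e_q(x,w)-s(w)e_q(x,-w)$ solves
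$-y''+(q+i\g)y=z^2y$, and $y(0)=0$. On $[b,R]$ it equals
$e^{iwx}-s(w)e^{-iwx}$, so it is nontrivial, and
\[
izy(R)-y'(R)=i(z-w)e^{iRw}-is(w)(z+w)e^{-iRw}.
\]
This vanishes by \eqref{eq:char}, because $(z-w)(z+w)=i\g$. Hence the solution
$y$ continues beyond $R$ as $y(R)e^{iz(x-R)}$. It is thus a nonzero multiple of
the Jost solution for $q+i\g\chi_{[0,R]}$, and it vanishes at the origin.
\end{proof}

\subsection{A lower bound for the Jensen sum}

\begin{proposition}\label{prop:barrier}
There is $R_0=R_0(q)$ such that, for $R\ge R_0$ and $R^{-9/8}\le\g\le R^{-1}$,
\[
J_*(q+i\g\chi_{[0,R]})\ge\tfrac1{80}\,\g R\log R.
\]
\end{proposition}

\begin{proof}
Consider the disks
\[
D_j:=\{w:\ |Rw-\pi j|\le\log^2R\},\qquad j\in\bn,\quad R^{2/3}\le j\le R^{3/4}.
\]
Below, $R$ is large, and all error terms refer to $R\to\infty$ and are uniform
in $\g$, $j$ and $w\in D_j$. On $D_j$ we have $w=(1+o(1))\pi j/R$. In particular
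$\re w>0$, $|w|=O(R^{-1/4})$ and $\g/w^2=O(R^{-1/3})$. With the principal branch
of the root, $z(w):=w\,(1+i\g/w^2)^{1/2}$ therefore satisfies
\begin{equation}\label{eq:zw}
z(w)^2=w^2+i\g,\qquad z(w)+w=(1+o(1))\,\frac{2\pi j}{R}.
\end{equation}
It follows that, with principal logarithms, the function
\[
L(w):=\ell(w)+2\log\bigl(z(w)+w\bigr)-\log(i\g)
\]
is analytic near the union of the disks, and that $L(w)=O(\log R)$ there. By
Rouch\'e's theorem, the equation
\begin{equation}\label{eq:log}
2i(Rw-\pi j)=L(w)
\end{equation}
has a solution $w_j\in D_j$, since its left side has modulus $2\log^2R$ on
$\partial D_j$. Exponentiating, we see that $w_j$ and $z_j:=z(w_j)$ satisfy
\eqref{eq:char}.

As $L$ does not depend on $j$, equation \eqref{eq:log} shows that the $w_j$ are
distinct. So are the $z_j$, because $z_j^2=w_j^2+i\g$ and $\re w_j>0$. Next,
$z_j=w_j+i\g/(z_j+w_j)$, and \eqref{eq:zw} gives
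\[
\im z_j=O\Bigl(\frac{\log^2R}{R}\Bigr)+(1+o(1))\frac{\g R}{2\pi j}
=(1+o(1))\frac{\g R}{2\pi j},
\]
where we used $\g R/j\ge R^{-7/8}$. Thus $z_j\in\bc_+$, and Lemma
\ref{lem:char} yields
\[
J_*(q+i\g\chi_{[0,R]})\ge(1+o(1))\frac{\g R}{2\pi}
\sum_{R^{2/3}\le j\le R^{3/4}}\frac1j=(1+o(1))\frac{\g R\log R}{24\pi}.
\]
It remains to note that $24\pi<80$.
\end{proof}

\section{Integrable potentials with divergent Jensen sum}

\begin{theorem}[= Theorem \ref{th:main-intro}]\label{th:main}
The set $\{q:J_*(q)=\infty\}$ is a dense $G_\delta$ in $L^1(\br_+)$. In
particular, there is $q\in L^1(\br_+)$ with $J(H_q)=\infty$.
\end{theorem}

\begin{proof}
For a compactly supported $q\in L^1(\br_+)$, put
\[
q_R:=q+\frac{i}{R\sqrt{\log R}}\,\chi_{[0,R]}.
\]
As $R\to\infty$, we have $\|q_R-q\|_1=(\log R)^{-1/2}\to0$, while
$J_*(q_R)\to\infty$ by Proposition \ref{prop:barrier}. Since compactly supported
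potentials are dense, each of the open sets $U_n$ of Lemma \ref{lem:open} is
dense. By Baire's theorem, so is $\bigcap_nU_n=\{q:J_*(q)=\infty\}$.
\end{proof}

\begin{remark}
The example in \cite{GS} has the form $ip$, with $p\ge0$ bounded and tending to
zero. This can be arranged here too, and with $p$ monotone. Let $X$ be the
closure of the set of finite sums of barriers $i\g\chi_{[0,R]}$, $\g,R>0$, in
the norm $\|\cdot\|_1+\|\cdot\|_\infty$. If $q$ is such a sum, then so is $q_R$,
and $q_R\to q$ in this norm. The proof therefore applies in the complete metric
space $X$. Every element of $X$ has the form $ip$, with $p\ge0$ bounded,
integrable and non-increasing.
\end{remark}

\section{Upper bounds and weighted classes of potentials}

\subsection{Bounds for Jensen and Lieb--Thirring sums}

Let $\kappa:=\|q\|_1>0$, and let $(z_k)$ be the zeros of $e_q$ in $\bc_+$, now
repeated according to their orders. These orders are the algebraic
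multiplicities of the eigenvalues $z_k^2$ \cite{GLMZ}. Put
\[
\omega(t):=\int_0^\infty\min(x,1/t)\,|q(x)|\,dx\le\frac\kappa t,\qquad t>0.
\]
This function is continuous and non-increasing. From \eqref{eq:series} we have
$|e_q(z)-1|\le e^{\omega(|z|)}-1$, and hence
\begin{equation}\label{eq:growth}
\log|e_q(z)|\le\omega(|z|)\quad\text{in }\bc_+,\qquad
|e_q(z)|\ge2-\sqrt e>\tfrac13\quad\text{if }|z|\ge2\kappa.
\end{equation}
The next lemma is a variant of Carleman's classical formula.

\begin{lemma}\label{lem:carleman}
For $0<r\le\kappa$,
\begin{equation}\label{eq:carleman}
\sum_{|z_k|\ge2r}\im z_k\le15\kappa+4\int_0^{2\kappa}\omega(\max(r,t))\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The map $\zeta=z+r^2/z$ takes $\{z\in\bc_+:|z|>r\}$ conformally onto $\bc_+$,
with $|\zeta|\le2|z|$ and $\im\zeta=(1-r^2/|z|^2)\im z$. Put $g(\zeta):=e_q(z)$
and $y:=4\kappa$. By \eqref{eq:growth},
$\log|g(\zeta)|\le\omega(\max(r,|\zeta|/2))$, $|g(iy)|>1/3$, and the zeros
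$\zeta_k$ of $g$ satisfy $|\zeta_k|<y$. The Poisson--Jensen inequality for
bounded analytic functions \cite[Chapter II]{Gar} states that
\[
\sum_k\log\Bigl|\frac{iy-\bar\zeta_k}{iy-\zeta_k}\Bigr|
\le\frac1\pi\int_{\br}\frac{y\log|g(\xi)|}{\xi^2+y^2}\,d\xi-\log|g(iy)|.
\]
Since $-\log u\ge1-u$, the $k$th term on the left is at least
\[
\frac12\Bigl(1-\Bigl|\frac{iy-\zeta_k}{iy-\bar\zeta_k}\Bigr|^2\Bigr)
=\frac{2y\im\zeta_k}{|iy-\bar\zeta_k|^2}\ge\frac{\im\zeta_k}{2y}>0,
\]
and this is at least $3\im z_k/(32\kappa)$ when $|z_k|\ge2r$. On the right, we
split the integral at $|\xi|=y$ and use $\log|g(\xi)|\le1/2$ for $|\xi|>y$. This
gives the upper bound
\[
\frac1{\pi\kappa}\int_0^{2\kappa}\omega(\max(r,t))\,dt+\frac14+\log3.
\]
Multiplying by $32\kappa/3$, we obtain \eqref{eq:carleman}.
\end{proof}

\begin{proposition}\label{prop:upper}
For all $q\in L^1(\br_+)$ and $\ep>0$,
\begin{align}
J(H_q)&\le\int_0^\infty\bigl(19+4\log_+(2\|q\|_1x)\bigr)|q(x)|\,dx,
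\label{eq:Jup}\\
S_\ep(H_q)&\le2^{1+\ep}\bigl(22+4/\ep\bigr)\,\|q\|_1^{1+\ep}.\label{eq:Sup}
\end{align}
\end{proposition}

\begin{proof}
To get \eqref{eq:Jup}, let $r\to0$ in \eqref{eq:carleman} and use
$\int_0^{2\kappa}\min(x,1/t)\,dt\le1+\log_+(2\kappa x)$.

For \eqref{eq:Sup} we average over $r$, much as \cite{DHK} averages over
sectors. As $\omega(t)\le\kappa/t$, the right side of \eqref{eq:carleman} is at
most $\kappa(22+4\log(\kappa/r))$. Multiply by $\ep r^{\ep-1}$ and integrate
over $0<r<\kappa$. Since $|z_k|<2\kappa$, the result is
\[
\sum_k(|z_k|/2)^\ep\im z_k\le(22+4/\ep)\,\kappa^{1+\ep}.
\]
Finally, $\dist(z^2,\br_+)\le|z^2-z\bar z|=2|z|\im z$ for $z\in\bc_+$.
\end{proof}

\subsection{The logarithmic threshold}

\begin{theorem}\label{th:weights}
Let $a\ge1$ be non-decreasing. If $\liminf_{x\to\infty}a(x)/\log x>0$, then
$J(H_q)<\infty$ for all $q\in Q_a$. Otherwise $\{q\in Q_a:J_*(q)=\infty\}$ is a
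dense $G_\delta$ in $Q_a$.
\end{theorem}

\begin{proof}
The first claim follows from \eqref{eq:Jup}. For the second, choose
$R_m\to\infty$ with $a(R_m)/\log R_m\to0$. The sets $U_n\cap Q_a$ are open in
$Q_a$, because $\|\cdot\|_1\le\|\cdot\|_a$. Fix $n$ and a compactly supported
$q$, and put $\g_m:=81n/(R_m\log R_m)$. By Proposition \ref{prop:barrier},
$q+i\g_m\chi_{[0,R_m]}\in U_n$ for large $m$, while
\[
\|i\g_m\chi_{[0,R_m]}\|_a\le81n\,\frac{a(R_m)}{\log R_m}\to0.
\]
Compactly supported potentials are dense in $Q_a$, so each $U_n\cap Q_a$ is
dense, and Baire's theorem applies.
\end{proof}

\end{document}
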